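\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{subtitle}[thm]{}
\numberwithin{equation}{section}

\def\p{\partial}
\def\l{\lambda}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\ti{\tilde}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\Arg{\operatorname{Arg}}

\begin{document}

\title[Global BT for GD$_n$ flows]{Global B\"acklund transformations for Gelfand-Dickey flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix $n\geq 2$, put $\p=\p_x$, and let $\cD_n$ be the space of operators $L=\p^n-\sum_{i=1}^{n-1}u_i\p^{i-1}$ with smooth coefficients. A GD$_n$ flow (cf.\ \cite{Dic}) is an equation
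\begin{equation}\label{gd}
L_t=[B,L],\qquad B=B(L)=\sum_j c_j\,(L^{j/n})_+,
\end{equation}
where the sum is finite and the $c_j$ are real constants. A single term gives the $j$-th flow.

Adler \cite{Ad} obtained a B\"acklund transformation (BT) for these flows by cyclically permuting the factors in
\begin{equation}\label{fac}
L=(\p-q_n)\cdots(\p-q_1).
\end{equation}
This approach was developed further in \cite{GRUW}.

Terng and Wu \cite{TW} placed Adler's BT in a family with a parameter $k\in\C$. To a solution $L$ they attach a compatible system (BT)$_{u,k}$ for a function $h$, and each solution $h$ gives a new solution $h*L=(\p+h)^{-1}L(\p+h)$ of the flow. They show that the solutions $h$ are the logarithmic derivatives of the Wronskians of $n-1$ independent solutions of the Lax pair at $k$ (\cite[\S1 and Corollary 7.3]{TW}). These Wronskians are the nonzero solutions of the adjoint Lax pair. So the solutions of (BT)$_{u,k}$ are the functions
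\begin{equation}\label{bt}
h=\psi_x/\psi,\qquad\text{where}\quad L^*\psi=k\psi,\quad \psi_t=-B^*\psi .
\end{equation}
We take \eqref{bt} as the meaning of (BT)$_{u,k}$ for every flow \eqref{gd}.

This solves the system only locally, because $h$ is singular at each zero of $\psi$. It can happen that every $\psi$ has a zero, even if $L$ is real and bounded (Example \ref{bad}).

For $n=2$, nowhere vanishing eigenfunctions are supplied by Sturm and Weyl theory. They are used for real $k$ in \cite{GSS}, for non-real $k$ in \cite{FMR}, and in Kotani's construction of the KdV flow \cite{Ko}. For $n\geq3$ the operator is in general not self-adjoint, and the regularity results known to us concern explicit solutions, such as the real finite-gap solutions of \cite{DN}. The eigenfunctions of scattering theory \cite{BDT} require decay, and may have zeros in $x$ and poles in $k$.

Our aim is a global form of the theorem of Terng and Wu, for all $n$ and all $k$, without decay or periodicity. Let $I$ be an open interval. A smooth function on $\R\times I$ is {\it tame\/} if it and all its $x$-derivatives are bounded on each strip $\R\times I'$ with $I'\subset I$ compact. An operator is {\it disconjugate\/} if it has a factorization \eqref{fac} with $q_i$ smooth and real on $\R$. Equivalently, it is real and no nonzero element of its kernel has $n$ zeros, counted with multiplicity (\cite[Chapter 3]{Co}). We call a solution of \eqref{gd} {\it admissible\/} if it is real, tame, and disconjugate at one time.

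The Miura image of any real tame solution of a modified flow is admissible, and these are the real tame solutions to which Adler's BT applies globally. For $k_0\in\R$, the operator $L-k_0$ solves another equation \eqref{gd} with the same $B$. So our results also apply, with $k$ shifted, if only $L-k_0$ is disconjugate. For $n=2$ this covers every real tame solution.

Let $\Sigma=\{z\in\C: z^n\notin\R\}$. For an admissible solution $L$ we prove:
\begin{enumerate}
\item[$\bullet$] For {\it every\/} $k\in\C$, (BT)$_{u,k}$ has a solution that is smooth on all of $\R\times I$ (Theorem \ref{main}).
\item[$\bullet$] For non-real $k$ there are $n$ canonical solutions $h_z$, where $z^n=k$. They are tame and holomorphic in $z\in\Sigma$, and $\Im h_z$ never vanishes. Every other solution is asymptotic to two different $h_z$ as $x\to\pm\infty$ (Theorem \ref{main}).
\item[$\bullet$] The two BTs given by $h_z$ and $\bar h_z$ combine to a real transformation $\cB_z$. The $\cB_z$ are commuting {\it bijections\/} of the set of admissible solutions. So they can be iterated indefinitely, in both directions, without creating a singularity (Theorem \ref{group}).
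\item[$\bullet$] Every real chain of BTs with non-real parameters that joins two admissible solutions is a product of the $\cB_z$ (Theorem \ref{class}).
\end{enumerate}

Three further results accompany these:
\begin{enumerate}
\item[(a)] For a bounded disconjugate operator of any order and any non-real $\l$, the equation $L\phi=\l\phi$ has an exponentially separated basis of nowhere vanishing solutions (Theorem \ref{weyl}). These replace the two Weyl solutions.
\item[(b)] If $L$ is periodic or almost periodic in $x$, then the $h_z$ are the only solutions with that property (Corollary \ref{ap}).
\item[(c)] Disconjugacy cannot be dropped from the first statement above, already for $n=3$ (Example \ref{bad}).
\end{enumerate}
We do not study the Cauchy problem for \eqref{gd}, and we do not classify the global BTs with real parameters.

The proof of (a) rests on the fact that the total turning angle of a certain polygon in $\C$ does not increase with $x$. This angle is an average of the number of sign changes used by Mallet-Paret and Smith \cite{MS} for real cyclic feedback systems. Deriving exponential separation from such a Lyapunov function by compactness is the method of \cite{CLM}, \cite{FGW} and \cite{WZ}. For real cyclic systems it yields invariant subspaces that are in general planes. The new point here is that a non-real $\l$ splits the solution space into lines, and that the solutions on these lines have no zeros. This is a continuous, non-periodic counterpart of the Harnack property of dimer spectral curves \cite{KOS}.

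The plan is as follows. Section \ref{sdis} contains preliminaries on disconjugate solutions, and section \ref{smon} proves (a). We construct the global BTs in section \ref{sglob}, and we compose and classify them in section \ref{sperm}. The last section gives examples.

\section{Disconjugate solutions}\label{sdis}

In this section we fix notation, recall the Darboux transformation, and show that an admissible solution is disconjugate at all times.

\begin{subtitle}{\bf The Lax pair}

For a solution $L$ on $\R\times I$, let $V^L(\l)=V(\l)$ be the space of solutions of
\[
L\phi=\l\phi,\qquad \phi_t=B\phi .
\]
This is a first order linear system for $\Phi=(\phi,\phi_x,\dots,\p^{n-1}\phi)$. Its coefficients are polynomials in $\l$ and in the $x$-derivatives of the $u_i$, and its compatibility condition is \eqref{gd}. Hence $\dim V(\l)=n$, and $\phi$ is determined by the value of $\Phi$ at one point. Put $\|\phi\|=|\Phi|$. If $L$ is tame and $I'\subset I$ is a compact interval, Gronwall's inequality gives a constant $C$ with
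\begin{equation}\label{gron}
\|\phi\|(x,t)\leq C\,\|\phi\|(x,t'),\qquad x\in\R,\quad t,t'\in I',\quad \phi\in V(\l).
\end{equation}
\end{subtitle}

\begin{subtitle}{\bf Reflection}

For a function put $f^\vee(x,t)=f(-x,-t)$. Extend this to the anti-automorphism of pseudo-differential operators with $\p^\vee=\p$. Thus $A^\vee$ is the formal adjoint $A^*$ conjugated by the reflection. We have $B(L^\vee)=B(L)^\vee$ and $(L^\vee)_t=-(L_t)^\vee$. So $L^\vee$ solves \eqref{gd} on $\R\times(-I)$ when $L$ solves it on $\R\times I$, and $L^\vee$ is admissible when $L$ is. A function $\psi$ solves the linear system in \eqref{bt} if and only if $\psi^\vee\in V^{L^\vee}(k)$. It therefore suffices to study the spaces $V(\l)$.
\end{subtitle}

The next lemma is classical (cf.\ \cite{MaSa}).

\begin{lem}\label{darb}
Let $L$ solve \eqref{gd}. Let $U$ be a finite dimensional space of solutions of $\phi_t=B\phi$ such that $LU\subset U$ and the Wronskian of $U$ has no zeros. Let $P$ be the monic operator with kernel $U$. Then $\ti L=PLP^{-1}$ lies in $\cD_n$ and solves \eqref{gd}, and
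\begin{equation}\label{int}
PL=\ti LP,\qquad P_t=B(\ti L)P-PB(L).
\end{equation}
Any $P$ satisfying \eqref{int} maps $V^L(\l)$ into $V^{\ti L}(\l)$.
\end{lem}

\begin{proof}
Both $PL$ and $P_t+PB$ annihilate $U$. So they equal $\ti LP$ and $\hat BP$ for differential operators $\ti L$ and $\hat B$. Conjugation by $P$ preserves the two leading coefficients, so $\ti L\in\cD_n$. The operator $\hat B=PBP^{-1}+P_tP^{-1}$ differs from $\sum c_j\ti L^{j/n}$ by terms of negative order. Hence $\hat B=B(\ti L)$. Differentiating $PLP^{-1}$ gives $\ti L_t=[\hat B,\ti L]$. The last statement is immediate.
\end{proof}

\begin{lem}\label{bound}
Suppose the coefficients of $L\in\cD_n$ and all their derivatives are bounded on $\R$. Then the same holds for the $q_i$ in any smooth real factorization \eqref{fac} on $\R$, with bounds depending only on those for $L$.
\end{lem}

\begin{proof}
Put $\beta=\sum(n-i)q_i$. The coefficients of $\p^{n-1}$ and $\p^{n-2}$ in \eqref{fac} give $\sum q_i=0$ and
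\[
\beta'=u_{n-1}-\tfrac12\sum q_i^2\leq M-c\beta^2,\qquad M=\sup|u_{n-1}|,\quad c=1/(2n^3).
\]
If $c\beta^2>M$ at some point, then $\beta$ blows up on one side of that point. So $\beta$ is bounded. Integrating the equality, we bound $\int_x^{x+1}q_i^2$ uniformly in $x$.

The function $\phi=\exp\int q_1$ therefore satisfies $\phi\leq C\phi(x)$ on $[x,x+1]$. On this interval we have the interpolation inequalities
\[
\sup|\phi^{(i)}|\leq\epsilon\sup|\phi^{(n)}|+C_\epsilon\sup|\phi|,\qquad i<n .
\]
Together with $L\phi=0$, they bound every derivative of $\phi$ at $x$ by a constant times $\phi(x)$. So $q_1=\phi'/\phi$ and its derivatives are bounded. The same is then true of the coefficients of $L(\p-q_1)^{-1}$. We repeat this paragraph for $q_2,\dots,q_n$.
\end{proof}

\begin{prop}\label{prop}
An admissible solution has a factorization \eqref{fac} with real tame $q_i$ on $\R\times I$. Moreover, $V(0)$ contains a real function without zeros.
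\end{prop}

\begin{proof}
Take a real factorization at the time $t_0$ at which $L$ is disconjugate. Choose a real basis $f_1,\dots,f_n$ of $V(0)$ such that, at $t_0$, the first $m$ elements span the kernel of $(\p-q_m)\cdots(\p-q_1)$ for each $m$. Let $w_m$ be the Wronskian of $f_1,\dots,f_m$. Call a time {\it regular\/} if no $w_m$ has a zero at that time. Then $t_0$ is regular. At a regular time \eqref{fac} holds with $q_1+\dots+q_m=(\ln|w_m|)_x$.

Let $I'\ni t_0$ be a compact interval and $s\in I'$ a regular time. Let $F_m$ be the exterior product of the vectors $\Phi$ belonging to $f_1,\dots,f_m$, so that $w_m$ is one component of $F_m$. By Lemma \ref{bound}, at time $s$ the functions $f_1,\dots,f_m$ solve a monic equation of order $m$ whose coefficients have bounded derivatives of all orders. Hence $|F_m(x,s)|\leq C|w_m(x,s)|$. Also $F_m$ solves a linear equation in $t$ with bounded coefficients, so
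\[
|w_m(x,t)-w_m(x,s)|\leq C'|t-s|\,|w_m(x,s)|,\qquad t\in I'.
\]
Here $C'$ does not depend on $x$ or $s$. Thus every $t\in I'$ with $|t-s|<1/C'$ is regular, and so all times are regular. The $q_i$ are tame by Lemma \ref{bound}, and $f_1=w_1$ has no zeros.
\end{proof}

\section{Monotone eigenfunctions}\label{smon}

In this section we fix the time and do the following:
\begin{enumerate}
\item[(i)] we define a Lyapunov function $N$ for the equation $L\phi=\l\phi$;
\item[(ii)] we show that the solutions on which $N$ is constant have no zeros;
\item[(iii)] for non-real $\l$, we show that they give an exponentially separated basis.
\end{enumerate}

Let $\cF_M$ be the set of maps $q=(q_1,\dots,q_n):\R\to\R^n$ whose components are bounded by $M$ and are $M$-Lipschitz. It is translation invariant, and compact under locally uniform convergence. Put $q_{i+n}=q_i$. For $\l\neq0$ consider the system
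\begin{equation}\label{sys}
y_i'=q_iy_i+y_{i+1},\qquad y_{i+n}=\l y_i\qquad(i\in\Z).
\end{equation}
If $L$ is given by \eqref{fac}, this is the equation $L\phi=\l\phi$ with $y_1=\phi$. We identify a sequence $y$ with $(y_1,\dots,y_n)\in\C^n$, and write $|y|$ for the norm of this vector.

Let $\Omega$ be the set of sequences with no zero entry. On $\Omega$ put
\[
r_i=y_{i+1}/y_i,\qquad N(y)=\sum_{i=1}^n|\Arg r_i|,\qquad \Arg\in(-\pi,\pi].
\]
Then $r_{i+n}=r_i$ and $r_1\cdots r_n=\l$. The function $N$ is continuous in $(y,\l)$, and $N(cy)=N(y)$ for $c\neq0$. Along a solution,
\begin{equation}\label{ric}
r_i'=r_i(q_{i+1}-q_i+r_{i+1}-r_i).
\end{equation}

\begin{lem}\label{mono}
Let $y$ solve \eqref{sys}.
\begin{enumerate}
\item[(i)] Where $y\in\Omega$, the function $N(y)$ is locally Lipschitz, and almost everywhere
\[
N(y)'=\sum_{i=1}^n\big(\sigma_{i-1}\Im r_i-|\Im r_i|\big)\leq0,\qquad\sigma_i=\operatorname{sgn}\Im r_i .
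\]
\item[(ii)] If $x_1<x_2$ and $y(x_1),y(x_2)\in\Omega$, then $N(y(x_2))\leq N(y(x_1))$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta_i$ be a continuous argument of $r_i$. Since $q$ is real, \eqref{ric} gives $\theta_i'=\Im r_{i+1}-\Im r_i$. The function $|\Arg r_i|=\operatorname{dist}(\theta_i,2\pi\Z)$ has derivative $\sigma_i\theta_i'$ almost everywhere, because $\theta_i'=0$ almost everywhere on the set where $\theta_i\in\pi\Z$. Summing over $i$ gives (i).

The initial values of the solutions for which $y_i$ has a zero form the image of $\R\times\C^{n-1}$ under a $C^1$ map into $\C^n$. This image has measure zero. So $y$ is a limit of solutions that stay in $\Omega$, and (ii) follows from (i).
\end{proof}

\begin{lem}\label{rigid}
Let $y$ solve \eqref{sys} on an open interval, and suppose that $y$ is not a complex multiple of a real sequence of functions. (For $\l\notin\R$ this only says that $y\neq0$.) Suppose $N(y(x))$ has the same value $\nu$ at all $x$ with $y(x)\in\Omega$. Then $y(x)\in\Omega$ for all $x$, and the functions $\Im r_i$ are either all positive or all negative.
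\end{lem}

\begin{proof}
Let $s$ be any solution of the equations $s_i'=q_is_i+s_{i+1}$. If $s_i,\dots,s_{b-1}$ vanish at $x_0$ and $s_b$ does not, then downward induction on $i$ gives
\begin{equation}\label{tay}
s_i(x)\sim s_b(x_0)\frac{(x-x_0)^{b-i}}{(b-i)!}\qquad(x\to x_0).
\end{equation}
In particular, $y(x)\in\Omega$ outside a discrete set.

No value $y(x)$ is a multiple of a real sequence. For $\l\notin\R$ this follows from $y_{i+n}=\l y_i$, and for $\l\in\R$ from uniqueness for the real system \eqref{sys}. So some $\sigma_i(x)$ is nonzero whenever $y(x)\in\Omega$. By Lemma \ref{mono}(i), for almost every $x$ we have $\sigma_{i-1}=\sigma_i$ whenever $\sigma_i\neq0$. For these $x$, which we call {\it good\/}, all $\sigma_i(x)$ equal one sign $\sigma(x)=\pm1$. Moreover,
\begin{equation}\label{sig}
\sigma(x)\,\nu=\sum_{i=1}^n\Arg r_i\equiv\Arg\l\pmod{2\pi}.
\end{equation}
Hence either $\nu\in\pi\Z$, or $\sigma(x)$ is the same for all good $x$.

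Suppose that $y_l(x_0)$ and $y_{l+1}(x_0)$ are linearly dependent over $\R$. Choose $c\neq0$ so that $s=\Re(cy)$ satisfies $s_l(x_0)=s_{l+1}(x_0)=0$. There are indices $a<l$ and $b=a+pn>l+1$ with $s_a(x_0)s_b(x_0)\neq0$. For real $\l$, this holds because $s(x_0)\neq0$ and $s_{i+n}=\l s_i$. For non-real $\l$, it holds because $s_i(x_0)$ and $s_{i+n}(x_0)$ cannot both vanish when $y_i(x_0)\neq0$.

For $x\neq x_0$ near $x_0$, none of $s_a(x),\dots,s_b(x)$ is zero. Let $S(x)$ be the number of sign changes in this list. By \eqref{tay}, a maximal block of $d$ zeros of $s(x_0)$ contributes at least $d$ sign changes for $x<x_0$, and at most one for $x>x_0$. Some block has $d\geq2$. So $S$ is strictly larger to the left of $x_0$ than to the right.

On the other hand, for good $x$ the points $cy_a,\dots,cy_b$ turn about the origin in one direction, by steps smaller than $\pi$, through the total angle $\sigma(x)p\nu$. Let $\alpha$ be a continuous argument of $cy_a$ near $x_0$. Then $S(x)$ is the number of points of $\frac\pi2+\pi\Z$ between $\alpha(x)$ and $\alpha(x)+\sigma(x)p\nu$. If $\nu\in\pi\Z$, this number is $p\nu/\pi$. Otherwise $\sigma$ is constant. The number is then constant near $x_0$, because $s_a(x_0)s_b(x_0)\neq0$ means that neither endpoint lies in $\frac\pi2+\pi\Z$ at $x_0$. Both cases contradict the preceding paragraph.

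Thus none of the functions $\Im(\bar y_iy_{i+1})$ has a zero. They have a common sign at a good point, and hence everywhere.
\end{proof}

For the rest of this section $\l\notin\R$. Its $n$-th roots have distinct real parts. Order them so that $\Re z_1>\dots>\Re z_n$. The numbers $\nu_m=n|\Arg z_m|$ then satisfy $(m-1)\pi<\nu_m<m\pi$. For $z^n=\l$ put
\[
C_z=\{y\in\Omega:\ \Im r_i\,\Im z>0\text{ for all }i,\ \ N(y)=n|\Arg z|\}.
\]
The set $C_z$ is open, since $\sum\Arg r_i$ is locally constant where no $r_i$ is real. It is invariant under nonzero complex scalars, and it contains the sequence $e(z)=(z^i)_{i\in\Z}$. Different roots give disjoint sets. If $\nu=\nu_m$ in Lemma \ref{rigid}, then \eqref{sig} forces $\sigma=\operatorname{sgn}\Im z_m$, so $y(x)\in C_{z_m}$ for all $x$.

We call a solution of \eqref{sys} on $\R$ {\it $z$-monotone\/} if $y(x)\in C_z$ for all $x$.

\begin{cor}\label{closed}
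Let $q^{(p)}\to q$ in $\cF_M$ and $z^{(p)}\to z$ in $\Sigma$. A nonzero limit of $z^{(p)}$-monotone solutions for $q^{(p)}$ is $z$-monotone for $q$. The set $K_z$ of all vectors $y(x)/|y(x)|$, where $x\in\R$ and $y$ is $z$-monotone for some $q\in\cF_M$, is a compact subset of $C_z$.
\end{cor}

\begin{proof}
The limit has $N=n|\Arg z|$ wherever it lies in $\Omega$, so Lemma \ref{rigid} applies. The second statement follows from the first, since $\cF_M$ is compact and translation invariant.
\end{proof}

\begin{thm}\label{weyl}
Let $q\in\cF_M$ and $\l\notin\R$.
\begin{enumerate}
\item[(i)] For each $n$-th root $z$ of $\l$ there is a $z$-monotone solution $y^z$, unique up to a constant factor. The $y^{z_m}$ form a basis of solutions of \eqref{sys}.
\item[(ii)] The ratios $r_i(x)$ of $y^z$ lie in a compact subset of $\C\setminus\R$ that depends only on $n$, $M$ and $z$.
\item[(iii)] There are $C,\gamma>0$, depending only on $n$, $M$ and $\l$, such that for $m<l$ and $x_1\leq x_2$,
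\[
\frac{|y^{z_l}(x_2)|}{|y^{z_m}(x_2)|}\leq Ce^{-\gamma(x_2-x_1)}\,\frac{|y^{z_l}(x_1)|}{|y^{z_m}(x_1)|}.
\]
\item[(iv)] Each $r_i(x)$ is continuous in $(q,z)\in\cF_M\times\Sigma$ and holomorphic in $z$.
\end{enumerate}
\end{thm}

\begin{proof}
{\it Existence.} Let $E_-$ be the span of $e(z_1),\dots,e(z_m)$, and let $E_+$ be the span of $e(z_m),\dots,e(z_n)$. For $q=0$ the solutions of \eqref{sys} are the sums $\sum a_le^{z_lx}e(z_l)$. A nonzero one with values in $E_-$ lies, for $x\ll0$, in some $C_{z_l}$ with $l\leq m$. By Lemma \ref{mono}, $N\leq\nu_m$ on $E_-\cap\Omega$. Letting $x\to+\infty$ we get in the same way $N\geq\nu_m$ on $E_+\cap\Omega$.

Return to the given $q$. Let $Y_R$ be the space of solutions with $y(-R)\in E_-$ and $y(R)\in E_+$. Since $\dim E_-+\dim E_+=n+1$, this space is nonzero. Let $y\in Y_R$, and let $|x|<R$ with $y(x)\in\Omega$. The vector $y(-R)+\delta e(z_m)$ lies in $E_-\cap\Omega$ for small $\delta\neq0$. Apply Lemma \ref{mono} to the solution with this value at $-R$, and let $\delta\to0$. This gives $N(y(x))\leq\nu_m$. The same argument at $R$ gives $N(y(x))\geq\nu_m$.

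By Lemma \ref{rigid}, each nonzero $y\in Y_R$ lies in $C_{z_m}$ on $(-R,R)$. In particular $y_1(0)\neq0$, so $\dim Y_R=1$. Normalize $|y(0)|=1$ and let $R\to\infty$. Every limit point is $z_m$-monotone, again by Lemma \ref{rigid}. Statement (ii) holds for all monotone solutions by Corollary \ref{closed}.

\smallskip
{\it Separation.} Let $m<l$. Let $y$ be $z_m$-monotone and $w$ be $z_l$-monotone, and put $\rho=|w|/|y|$. Choose $\epsilon>0$ so that the closed $\epsilon$-neighborhoods of $K_{z_m}$ and $K_{z_l}$ lie in $C_{z_m}$ and $C_{z_l}$ respectively. Then $y+cw\in C_{z_m}$ where $|c|\rho\leq\epsilon$, and $y+cw\in C_{z_l}$ where $|c|\rho\geq1/\epsilon$. Along $y+cw$ the function $N$ cannot increase from $\nu_m$ to $\nu_l$. Taking $c=\epsilon/\rho(x_1)$, we obtain
\begin{equation}\label{weak}
\rho(x_2)\leq\epsilon^{-2}\rho(x_1)\qquad(x_1\leq x_2).
\end{equation}

We claim that $\rho$ is unbounded on $\R$. Suppose it is bounded, and let $A$ be the set of $c\in\C$ for which $y+cw$ is $z_m$-monotone. The compact set $K_{z_m}$ does not meet the closed cone $\C K_{z_l}$. So there is $\delta>0$ with $|y+cw|\geq\delta|y|$ for all $c$ and $x$. By Corollary \ref{closed}, $A$ is closed. Also $|w|/|y+cw|$ is bounded on $\R$, so the choice of $\epsilon$ shows that $A$ is open. As $0\in A$, we get $A=\C$. But $y(0)+cw(0)\in C_{z_l}$ for large $c$. This proves the claim.

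Next we claim that there is $\ell>0$ with $\rho(x+\ell)\leq\frac12\rho(x)$ for all $q\in\cF_M$ and all $y$, $w$, $x$. If not, then after translating and scaling we find, for each positive integer $p$, a triple $q,y,w$ with $|y(0)|=|w(0)|=1$ and $\rho(-p)<2\rho(p)$. By \eqref{weak},
\[
\rho(x)\leq\epsilon^{-2}\rho(-p)\leq2\epsilon^{-2}\rho(p)\leq2\epsilon^{-4}\qquad(|x|\leq p).
\]
By Corollary \ref{closed}, a subsequence of these triples converges to a pair of monotone solutions with $\rho$ bounded on $\R$. This contradicts the first claim. The second claim and \eqref{weak} give (iii), for any choice of monotone solutions.

\smallskip
{\it Uniqueness.} Choose a $z_m$-monotone $y^{z_m}$ for each $m$. These are linearly independent by (iii). Let $y=\sum a_ly^{z_l}$ be nonzero, and let $l_-$ and $l_+$ be the least and the greatest index with $a_l\neq0$. By (iii),
\begin{equation}\label{ends}
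y(x)\in C_{z_{l_-}}\ \text{ for }x\gg0,\qquad y(x)\in C_{z_{l_+}}\ \text{ for }x\ll0 .
\end{equation}
If $y$ is $z_m$-monotone, then $l_-=l_+=m$. This proves (i).

\smallskip
{\it Dependence on parameters.} Continuity follows from uniqueness and Corollary \ref{closed}. On a component of $\Sigma$, the index $m$ with $z=z_m$ is constant, and $Y_R$ is the kernel of a matrix of constant rank that is holomorphic in $z$. So for $|x|<R$ the ratio $r_i(x)$ formed from $Y_R$ is holomorphic in $z$, with values in a fixed half plane. By uniqueness it converges pointwise to the ratio of $y^z$ as $R\to\infty$. Montel's theorem shows that the limit is holomorphic.
\end{proof}

Call a basis $w^1,\dots,w^n$ of solutions {\it separated\/} if each quotient $|w^{m+1}|/|w^m|$ tends to $0$ as $x\to+\infty$ and to $\infty$ as $x\to-\infty$.

\begin{cor}\label{recog}
If $w^1,\dots,w^n$ is a separated basis, then $w^m$ is a multiple of $y^{z_m}$ for each $m$.
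\end{cor}

\begin{proof}
Let $l_\pm(m)$ be the indices of \eqref{ends} for $w^m$. By Theorem \ref{weyl}(iii), $|w^m|$ is comparable to $|y^{z_{l_-(m)}}|$ near $+\infty$ and to $|y^{z_{l_+(m)}}|$ near $-\infty$. So $l_-$ and $l_+$ are strictly increasing maps of $\{1,\dots,n\}$ to itself. Both are therefore the identity.
\end{proof}

\section{Global B\"acklund transformations}\label{sglob}

In this section we show that the flow preserves monotone eigenfunctions, pass to real $\l$ by a limit, and prove the main theorem.

Let $L$ be an admissible solution, factored as in Proposition \ref{prop}, and fix $t_0\in I$. For $\l\neq0$, each $\phi\in V(\l)$ determines at each time a solution $y$ of \eqref{sys} with $y_1=\phi$. The vectors $y$ and $\Phi$ are related by a unipotent triangular matrix with tame entries. So $|y|$ and $\|\phi\|$ are comparable on each strip.

\begin{thm}\label{canon}
For each $z\in\Sigma$ there is a unique $\phi_z=\phi_z^L\in V(z^n)$ such that $\phi_z(0,t_0)=1$ and the corresponding $y$ is $z$-monotone at every time. Moreover:
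\begin{enumerate}
\item[(i)] $\phi_z$ has no zeros, is holomorphic in $z$, and satisfies $\phi_{\bar z}=\bar\phi_z$;
\item[(ii)] the ratios $r_i$ are tame, and $\Im r_i/\Im z$ is bounded below by a positive constant on each strip;
\item[(iii)] at each time $t$, the line $\C\phi_z(\cdot,t)$ depends only on the operator $L(t)$, and not on its factorization.
\end{enumerate}
\end{thm}

\begin{proof}
Take the monotone basis of Theorem \ref{weyl} at time $t_0$, and extend it to a basis of $V(\l)$. By \eqref{gron}, this basis is separated at every time. By Corollary \ref{recog}, it consists of monotone solutions at every time.

Statement (i) follows from Theorem \ref{weyl}, since conjugation maps $C_z$ to $C_{\bar z}$. For $t$ in a compact interval, $q(\cdot,t)$ stays in one set $\cF_M$. So (ii) follows from Theorem \ref{weyl}(ii) and \eqref{ric}. The condition that a basis be separated can be stated in terms of $\|\phi\|$. Together with Lemma \ref{bound} and Corollary \ref{recog}, this gives (iii).
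\end{proof}

\begin{thm}\label{real}
For each real $\l$, the space $V(\l)$ contains a function without zeros. For $\l\geq0$ this function can be taken real.
\end{thm}

\begin{proof}
For $\l=0$ see Proposition \ref{prop}. Let $\l\neq0$, and take non-real $\l_p\to\l$. We identify $V(\l_p)$ and $V(\l)$ with $\C^n$ by the value of $\Phi$ at $(0,t_0)$.

Suppose $\l>0$. Then the number $\nu_1$ belonging to $\l_p$ tends to $0$. After normalization, a subsequence of the functions $\phi_{z_1}$ converges to a nonzero $\phi\in V(\l)$. At each point, the nonzero entries of the corresponding $y$ have a common argument. Multiply by a constant so that $y(0,t_0)\geq0$ entrywise. Then $\phi$ is real, and at each point $y$ is nonzero with $y\geq0$ or $y\leq0$. By connectedness $y\geq0$ everywhere. At a zero of $y_i$ we have $\p y_i=0$, and hence $y_{i+1}=0$. So a zero of $\phi$ would force $y=0$, which is impossible.

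Suppose $\l<0$. Then $\nu_1$ and $\nu_2$ both tend to $\pi$. By \eqref{ends} and Lemma \ref{mono}, every element of the plane spanned by $\phi_{z_1}$ and $\phi_{z_2}$ has $\nu_1\leq N(y)\leq\nu_2$ wherever $y\in\Omega$. A subsequence of these planes converges to a plane $E\subset V(\l)$. Every element of $E$ then has $N(y)=\pi$ wherever $y\in\Omega$.

Some $\phi\in E$ is not a multiple of a real function: if $E$ has a real basis $f,g$, take $f+ig$. As the Lax pair is real, $\phi$ has this property at each fixed time. By Lemma \ref{rigid}, $\phi$ has no zeros.
\end{proof}

For $z\in\Sigma$ put
\[
\psi_z=\big(\phi_z^{L^\vee}\big)^\vee,\qquad h_z=(\psi_z)_x/\psi_z .
\]
For the vacuum $L=\p^n$ this gives $h_z=-z$.

\begin{thm}\label{main}
Let $L$ be an admissible solution of \eqref{gd} on $\R\times I$.
\begin{enumerate}
\item[(i)] For every $k\in\C$, the system {\rm (BT)$_{u,k}$} has a solution $h$ that is smooth on $\R\times I$. Hence $h*L$ is a smooth solution of \eqref{gd} on $\R\times I$. For $k\geq0$ one can take $h$ real.
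\item[(ii)] For $z\in\Sigma$, the function $h_z$ is a tame solution of {\rm (BT)$_{u,z^n}$}. It is holomorphic in $z$ and satisfies $h_{\bar z}=\bar h_z$. On each strip, $-\Im h_z/\Im z$ is bounded below by a positive constant.
\item[(iii)] Let $k\notin\R$, and let $h=\psi_x/\psi$ be any other solution of {\rm (BT)$_{u,k}$}. There are distinct $n$-th roots $z,z'$ of $k$ with the following property. On each strip, $h$ is smooth for large $|x|$, the difference $h-h_z$ decays exponentially as $x\to+\infty$, and $h-h_{z'}$ decays exponentially as $x\to-\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorems \ref{canon} and \ref{real} to $L^\vee$. Since $h_z=-(q_1+r_1)^\vee$, where $q_1$ and $r_1$ belong to $L^\vee$, we obtain (i) and (ii). For (iii), expand $\psi^\vee$ in the basis $\phi_{z_m}^{L^\vee}$. At least two coefficients are nonzero. By Theorem \ref{weyl}(ii), $|\phi_z|$ is comparable to $\|\phi_z\|$ on each strip. By Theorem \ref{weyl}(iii), the first nonzero term dominates the others exponentially at one end, and the last nonzero term does so at the other end.
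\end{proof}

\begin{cor}\label{ap}
Let $k\notin\R$, and suppose the coefficients of $L$ are almost periodic in $x$ at some time $t$. Then the functions $h_z(\cdot,t)$ with $z^n=k$ are almost periodic, and they have every period of $L(t)$. No other solution of {\rm (BT)$_{u,k}$} is almost periodic at time $t$.
\end{cor}

\begin{proof}
By reflection it suffices to treat $g=(\phi_z)_x/\phi_z=q_1+r_1$. Let $H$ be the closure of the set of translates of $L(t)$ under locally uniform convergence. It is compact. By Lemma \ref{bound}, real factorizations of a convergent sequence in $H$ subconverge to a factorization of the limit. So all elements of $H$ are disconjugate. By Theorems \ref{weyl}(iv) and \ref{canon}(iii), $g(0)$ is a well defined continuous function on $H$, and it is therefore uniformly continuous. Its value on the translate of $L(t)$ by $x$ is $g(x)$. This proves the first statement. The second follows from Theorem \ref{main}(iii), since an almost periodic function that tends to $0$ at $+\infty$ vanishes identically.
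\end{proof}

\section{Permutability and iteration}\label{sperm}

In this section we
\begin{enumerate}
\item[(i)] build real transformations from $h_z$ and $\bar h_z$, and show that they generate an abelian group acting on admissible solutions;
\item[(ii)] show that there are no other real BTs with non-real parameters between admissible solutions.
\end{enumerate}

Let $\Sigma_+=\{z\in\Sigma:\Im z>0\}$. For $z\in\Sigma_+$, let $y$ be the sequence belonging to $\phi_z$, and put
\[
W_i=\Im(\bar y_iy_{i+1})=|y_i|^2\Im r_i>0 .
\]
The Wronskian of $\bar y_i$ and $y_i$ is $2\sqrt{-1}\,W_i$. So there is a smooth real monic operator $P_z=P_z^L$ of order two whose kernel is spanned by $\phi_z$ and $\bar\phi_z$. Put
\[
T_zL=P_zLP_z^{-1},\qquad \cB_zL=(T_zL^\vee)^\vee .
\]
Factoring $P_z^{L^\vee}$ and reflecting, we find
\begin{equation}\label{two}
\cB_zL=\hat h_z*(h_z*L),\qquad \hat h_z=\bar h_z+\frac{(h_z-\bar h_z)_x}{h_z-\bar h_z}.
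\end{equation}
This is the permutability formula of \cite[Theorem 4.1]{TW} for the pair $h_z,\bar h_z$. By Theorem \ref{main}(ii), its denominator has no zeros.

\begin{prop}\label{inv}
If $L$ is admissible, then so are $T_zL$ and $\cB_zL$. The maps $T_z$ and $\cB_z$ are mutually inverse.
\end{prop}

\begin{proof}
By Lemma \ref{darb}, $\ti L=T_zL$ solves \eqref{gd}. Let $P_i=\p^2-(\ln W_i)_x\p+\cdots$ be the monic operator with kernel spanned by $y_i$ and $\bar y_i$. Then $P_{n+1}=P_1=P_z$. The operator $P_{i+1}(\p-q_i)$ annihilates $y_i$ and $\bar y_i$. Hence
\[
P_{i+1}(\p-q_i)=(\p-\ti q_i)P_i,\qquad \ti q_i=q_i+\Big(\ln\frac{W_{i+1}}{W_i}\Big)_x .
\]
It follows that $\ti L=(\p-\ti q_n)\cdots(\p-\ti q_1)$. Since $W_{i+1}/W_i=|r_i|^2\Im r_{i+1}/\Im r_i$, Theorem \ref{canon}(ii) shows that the $\ti q_i$ are real and tame. So $T_zL$ is admissible, and by reflection so is $\cB_zL$.

Put $A_i=\Im(\bar y_iy_{i+2})$. We have
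\[
(W_i)_x=(q_i+q_{i+1})W_i+A_i,\qquad W_iy_{i+2}-A_iy_{i+1}+W_{i+1}y_i=0 .
\]
The second identity is the linear relation among three vectors of the real plane. For $\eta_i=\bar y_i/W_i$ these identities give
\[
(\p+\ti q_i)\eta_{i+1}=\frac1{W_{i+1}}\Big(\bar y_{i+2}-\frac{A_i}{W_i}\bar y_{i+1}\Big)=-\eta_i,\qquad \eta_{i+n}=\eta_i/\l,
\]
where $\l=z^n$. So $\hat y_i=\eta_{2-i}^\vee$ solves \eqref{sys} with coefficients $\ti q_{1-i}^{\,\vee}$, and these coefficients factor $\ti L^\vee$. The quotient $\eta_i/\eta_{i+1}$ is a positive multiple of $r_i$, so $\hat y$ is $z$-monotone. Thus at each time $\eta_1^\vee$ is a multiple of $\phi_z^{\ti L^\vee}$.

Since $P_z^*=W_1^{-1}P_zW_1$, the kernel of $P_z^*$ is spanned by $\eta_1$ and $\bar\eta_1$. Therefore
\begin{equation}\label{dual}
P_z^{\ti L^\vee}=(P_z^L)^\vee .
\end{equation}
This gives $T_z\ti L^\vee=(P_z^{-1}\ti LP_z)^\vee=L^\vee$, that is, $\cB_zT_zL=L$. Applying this identity to $L^\vee$ gives $T_z\cB_zL=L$.
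\end{proof}

\begin{lem}\label{lines}
Let $L$ and $\ti L$ be admissible. Fix a time, and let $P$ be a monic operator with smooth coefficients on $\R$ such that $PL=\ti LP$. Then $P\phi_z^L\in\C\phi_z^{\ti L}$ at this time, for all $z\in\Sigma$.
\end{lem}

\begin{proof}
Write $P=\sum_{l=0}^dp_l\p^{d-l}$. The coefficient of $\p^{d+n-1-l}$ in $PL=\ti LP$ expresses $np_l'$ as a differential polynomial in $p_0,\dots,p_{l-1}$ and the coefficients of $L$ and $\ti L$. By induction, all $p_l$ and their derivatives grow at most polynomially.

Consequently $P:\ker(L-\l)\to\ker(\ti L-\l)$ acts on the vectors $\Phi$ by a matrix $G(x)$ of polynomial growth. Its determinant is a quotient of two Wronskians. Both are constant in $x$, because $L,\ti L\in\cD_n$. The determinant is nonzero unless $\l$ is one of the finitely many eigenvalues of $L$ on $\ker P$. When it is nonzero, $G^{-1}$ also has polynomial growth. The exponential estimate of Theorem \ref{weyl}(iii) then shows that $P\phi_{z_1}^L,\dots,P\phi_{z_n}^L$ is a separated basis. Corollary \ref{recog} gives the claim for all but finitely many $z$, and continuity gives it for the rest.
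\end{proof}

\begin{thm}\label{group}
The maps $\cB_z$, $z\in\Sigma_+$, are commuting bijections of the set of admissible solutions of \eqref{gd} on $\R\times I$. If $\zeta_1,\dots,\zeta_d\in\Sigma_+$ are distinct, then the Wronskian
\[
W(\psi_{\zeta_1},\bar\psi_{\zeta_1},\dots,\psi_{\zeta_d},\bar\psi_{\zeta_d})
\]
has no zeros on $\R\times I$.
\end{thm}

\begin{proof}
The maps are bijections by Proposition \ref{inv}. By reflection, it suffices to prove the other statements for $T_z$ and $\phi_z$.

The functions $\phi_z$, $z\in\Sigma$, are linearly independent at each time. Let $P$ be the product of the second order operators that define $T_{\zeta_d}\cdots T_{\zeta_1}L$. We claim that $\ker P$ is spanned by the $\phi_{\zeta_i}$ and $\bar\phi_{\zeta_i}$. Suppose this holds for the product $P'$ of the first $d-1$ factors. Then $P'\phi_{\zeta_d}\neq0$. By Lemma \ref{lines}, this function is a multiple of the eigenfunction $\phi_{\zeta_d}$ of $T_{\zeta_{d-1}}\cdots T_{\zeta_1}L$. So the last factor annihilates it and its conjugate, which proves the claim.

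A monic operator is determined by its kernel, so $P$ is symmetric in $\zeta_1,\dots,\zeta_d$. Hence the $T_z$ commute. Since $P$ is monic with smooth coefficients, the Wronskian of its kernel has no zeros.
\end{proof}

A chain of BTs from $L$ to $\ti L$ with parameters $k_1,\dots,k_m$ gives an operator $Q=(\p+h_1)\cdots(\p+h_m)$ with
\begin{equation}\label{chain}
LQ=Q\ti L,\qquad Q_t=B(L)Q-QB(\ti L).
\end{equation}
The $k_i$ are the eigenvalues of $\ti L$ on $\ker Q$. We call the chain {\it real\/} if $Q$ has smooth real coefficients on $\R\times I$. The individual $h_i$ may be complex or singular.

\begin{thm}\label{class}
Let $L$ and $\ti L$ be admissible solutions. Let $Q$ be a monic operator with smooth real coefficients that satisfies \eqref{chain}. Suppose that, at some time, $\ti L$ has no real eigenvalue on $\ker Q$. Then there are $\zeta_1,\dots,\zeta_d\in\Sigma_+$, not necessarily distinct, such that
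\[
\ti L=\cB_{\zeta_1}\cdots\cB_{\zeta_d}L,
\]
and $Q$ is the product of the corresponding second order operators.
\end{thm}

\begin{proof}
We use induction on the order of $Q$, the case $Q=1$ being trivial. Let $\l$ be an eigenvalue of $\ti L$ on $\ker Q$ at the given time. By \eqref{chain}, $Q$ maps $V^{\ti L}(\l)$ to $V^L(\l)$, and this map is singular. By Lemma \ref{lines}, it is diagonal in the bases $\phi_{z_m}$. So $Q\phi_z^{\ti L}=0$ for some root $z$ of $\l$, at all times.

Since $Q$ is real, it also annihilates $\bar\phi_z^{\ti L}$. Let $\zeta_1$ be whichever of $z,\bar z$ lies in $\Sigma_+$. Then $Q=Q'P_{\zeta_1}^{\ti L}$ with $Q'$ smooth, real and monic. By \eqref{int}, the operator $Q'$ satisfies \eqref{chain} with $\ti L$ replaced by the admissible solution $T_{\zeta_1}\ti L$. Since $\ker Q'\cong\ker Q/\ker P_{\zeta_1}^{\ti L}$, the hypothesis on eigenvalues is inherited. By induction $L=T_{\zeta_d}\cdots T_{\zeta_1}\ti L$, and Proposition \ref{inv} completes the proof.
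\end{proof}

\begin{cor}
Let $k\notin\R$. Exactly $n$ smooth solutions $h$ of {\rm (BT)$_{u,k}$} on $\R\times I$ have the property that $\Im h$ has no zeros and formula \eqref{two}, applied to $h$, gives an admissible solution. They are the $h_z$ with $z^n=k$.
\end{cor}

\begin{proof}
The $h_z$ have this property. Suppose $h=\psi_x/\psi$ has it. The operator $Q=(\p+h)(\p+\hat h)$ is real, because $\ker Q^*$ is spanned by $\psi$ and $\bar\psi$. By Theorem \ref{class} and \eqref{dual}, $Q^\vee=P_z^{L^\vee}$ for some $z\in\Sigma_+$. So $\psi$ is a combination of $\psi_z$ and $\psi_{\bar z}$. These have different eigenvalues, so $\psi$ is a multiple of one of them.
\end{proof}

\section{Examples}

In this section we write out the third order case, give explicit admissible solutions, and show that disconjugacy is needed.

\begin{eg}[The second GD$_3$ flow]
Let $L=\p^3-u_2\p-u_1$ and $B=\p^2-\frac23u_2$. Then $u_2$ solves the Boussinesq equation, and \eqref{bt} becomes the system found in \cite{TW}:
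\[
\begin{cases}
h_{xx}=-u_1+(u_2)_x+hu_2-3hh_x-h^3-k,\\
h_t=\frac23(u_2)_x-h_{xx}-2hh_x .
\end{cases}
\]
For admissible $L$, it has a global solution for each $k\in\C$, and three canonical tame solutions for each non-real $k$. The real solution $\cB_zL$ has
\[
\ti u_2=u_2-6(\Re h_z)_x-3\big(\ln|\Im h_z|\big)_{xx}.
\]
\end{eg}

\begin{eg}[Constant and soliton solutions]
Let $L_0=\prod_i(\p-a_i)$, where the $a_i$ are real and $\sum a_i=0$. Then $B(L_0)=\beta(\p)$ for a polynomial $\beta$. The function $\phi_z$ is a multiple of $e^{\zeta x+\beta(\zeta)t}$, where $\zeta$ is determined by
\[
\prod_i(\zeta-a_i)=z^n,\qquad\sum_i\Arg(\zeta-a_i)=n\Arg z .
\]
Suppose $a_1\neq a_2$, and put $g=\p\ln\big(e^{a_1x+\beta(a_1)t}+e^{a_2x+\beta(a_2)t}\big)$. The soliton
\[
(\p-g)L_0(\p-g)^{-1}=(\p-g)(\p-a_n)\cdots(\p-a_3)(\p-a_1-a_2+g)
\]
is admissible. By Lemma \ref{lines}, its $\phi_z$ is a multiple of $(\zeta-g)e^{\zeta x+\beta(\zeta)t}$.
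\end{eg}

\begin{eg}[A real tame solution with no global BT at $k=-1/8$]\label{bad}
Consider the fifth GD$_3$ flow. Apply Lemma \ref{darb} to the vacuum $\p^3$ and the space $U$ spanned by $x$ and $x^4-12x^2-96$. Its Wronskian is $3\tau$, where $\tau=(x^2-2)^2+28>0$, and
\[
P=\p^2-\frac{4(x^2-2)}{\tau}(x\p-1).
\]
So $L=P\p^3P^{-1}$ is a real, tame, stationary solution on $\R^2$. Put $\omega=(1+i\sqrt3)/4$. The space $V(-1/8)$ is spanned by the functions $e^{\zeta^5t}g_\zeta(x)$ with $\zeta=-\frac12,\omega,\bar\omega$, where
\[
g_\zeta(x)=e^{\zeta x}\Big(\zeta^2-\frac{4(x^2-2)(\zeta x-1)}{\tau}\Big).
\]
Direct substitution shows that $g_{-1/2}$ has a simple zero at $0$, that $g_\omega(2)=g_{\bar\omega}(2)=0$, and that $g_\omega(0)\neq0$.

We claim that every $\phi\in V(-1/8)$ has a zero. If $\phi$ has no component along $e^{-t/32}g_{-1/2}$, then it vanishes at $x=2$. Otherwise, normalize that component to have coefficient $1$. Since $\Re\omega^5=1/64$, the function $e^{t/32}\Re\phi$ tends to $g_{-1/2}$ in $C^1$ near $x=0$ as $t\to-\infty$. So for $t\ll0$, $\Re\phi$ vanishes on a continuous curve $x(t)$ with $x(t)\to0$. On this curve
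\[
\Im\phi=\Re\big(c\,e^{\omega^5t}g_\omega(x(t))\big)
\]
for some constant $c$. Because $\omega^5\notin\R$ and $g_\omega(0)\neq0$, this expression has zeros. This proves the claim.

Hence, for the real tame solution $L^\vee$, the system (BT)$_{u,-1/8}$ has no solution that is smooth on $\R^2$.
\end{eg}

\begin{thebibliography}{99}

\bibitem{Ad} M. Adler, On the B\"acklund transformation for the Gel'fand-Dickey equations, Comm. Math. Phys. 80 (1981), 517--527.

\bibitem{BDT} R. Beals, P. Deift, C. Tomei, {\it Direct and inverse scattering on the line}, Amer. Math. Soc., 1988.

\bibitem{CLM} S.-N. Chow, K. Lu, J. Mallet-Paret, Floquet bundles for scalar parabolic equations, Arch. Rational Mech. Anal. 129 (1995), 245--304.

\bibitem{Co} W. A. Coppel, {\it Disconjugacy}, Lecture Notes in Math. 220, Springer, 1971.

\bibitem{Dic} L. A. Dickey, {\it Soliton equations and Hamiltonian systems}, 2nd ed., World Scientific, 2003.

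\bibitem{DN} B. A. Dubrovin, S. M. Natanzon, Real theta-function solutions of the Kadomtsev-Petviashvili equation, Math. USSR-Izv. 32 (1989), 269--288.

\bibitem{FGW} C. Fang, M. Gyllenberg, Y. Wang, Floquet bundles for tridiagonal competitive-cooperative systems with applications, arXiv:1205.2939.

\bibitem{FMR} D. J. Fern\'andez C., R. Mu\~noz, A. Ramos, Second order SUSY transformations with `complex energies', arXiv:quant-ph/0212026.

\bibitem{GRUW} F. Gesztesy, D. Race, K. Unterkofler, R. Weikard, On Gelfand-Dickey and Drinfeld-Sokolov systems, Rev. Math. Phys. 6 (1994), 227--276.

\bibitem{GSS} F. Gesztesy, W. Schweiger, B. Simon, Commutation methods applied to the mKdV-equation, Trans. Amer. Math. Soc. 324 (1991), 465--525.

\bibitem{KOS} R. Kenyon, A. Okounkov, S. Sheffield, Dimers and amoebae, Ann. of Math. 163 (2006), 1019--1056.

\bibitem{Ko} S. Kotani, Construction of KdV flow: a unified approach, arXiv:2107.05428.

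\bibitem{MS} J. Mallet-Paret, H. L. Smith, The Poincar\'e-Bendixson theorem for monotone cyclic feedback systems, J. Dynam. Differential Equations 2 (1990), 367--421.

\bibitem{MaSa} V. B. Matveev, M. A. Salle, {\it Darboux transformations and solitons}, Springer, 1991.

\bibitem{TW} C.-L. Terng, Z. Wu, B\"acklund transformations for Gelfand-Dickey flows, revisited, arXiv:1510.03906.

\bibitem{WZ} Y. Wang, D. Zhou, Transversality for cyclic negative feedback systems, arXiv:1412.1540.

\end{thebibliography}

\end{document}
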